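\documentclass[reqno,11pt]{article}
\usepackage{a4wide,mathrsfs,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sfd}{{\sf d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tan}{{\rm Tan}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}

\title{Euclidean weak tangents of $\RCD^*(K,N)$-spaces\\ without the iterated tangent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gigli-Mondino-Rajala that almost every point of an infinitesimally Hilbertian $\CD^*(K,N)$-space has a Euclidean measured tangent. If the theorem failed, a blow-up would produce a space that stays a definite distance away from the Euclidean spaces at all points and all scales. The splitting theorem shows that there is no such space.
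\end{abstract}

\tableofcontents

\section{Introduction}

Cheeger-Colding proved in \cite{CC} that a limit of Riemannian manifolds of fixed dimension with a uniform lower Ricci bound has Euclidean tangents almost everywhere. A synthetic setting for results of this kind grew out of the curvature-dimension condition of Lott-Villani \cite{LV} and Sturm \cite{Sturm} and its reduced version $\CD^*(K,N)$, due to Bacher-Sturm \cite{BS}. To exclude Finsler geometries one also asks, following Ambrosio-Gigli-Savar\'e \cite{AGS}, that the space be infinitesimally Hilbertian, i.e.\ that its Sobolev space $W^{1,2}$ be a Hilbert space. The resulting spaces are called $\RCD^*(K,N)$-spaces.

Their structure theory starts from Gigli's splitting theorem \cite{Gigli} and from the following result of Gigli-Mondino-Rajala \cite[Theorem 1.1]{GMR}, which we reprove in this note.

\begin{theorem}\label{thm:main}
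Let $(X,\sfd,\mm)$ be an infinitesimally Hilbertian $\CD^*(K,N)$-space, with $K\in\R$ and $N\in[1,\infty)$. For $\mm$-a.e.\ $x\in X$ there is an integer $0\le n\le N$ such that
\[
(\R^n,\sfd_E,\LL_n,0)\in\Tan(X,\sfd,\mm,x).
\]
\end{theorem}
Here $\Tan$ is the set of pointed measured Gromov-Hausdorff tangents, $\sfd_E$ is the Euclidean distance, and $\LL_n$ is the multiple of the Lebesgue measure for which $(1-|\cdot|)^+$ has integral $1$.

The proof in \cite{GMR} has three parts. First, optimal transport is used to show that almost every point is interior to a geodesic. The second and longest part extends to measured convergence the theorem of Preiss \cite{Preiss} and Le Donne \cite{LD} that, almost everywhere, tangents of tangents are tangents. The third alternates blow-ups and splittings. Cavalletti-Rajala \cite[Theorem 5.2]{CR} observed that this scheme works for geodesic doubling spaces whose tangents split, so the first part is known to be dispensable. The iterated tangent theorem has remained the standard route to Euclidean tangents; see \cite{ANRV} for a recent instance. The proofs that tangents are almost everywhere unique, by Mondino-Naber \cite{MN} and Bru\`e-Pasqualetto-Semola \cite{BPS}, take Theorem \ref{thm:main} as an input. (Uniqueness also gives the variant for a prescribed sequence of scales mentioned in the introduction of \cite{GMR}. That variant is not part of Theorem \ref{thm:main} and we do not treat it.)

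Our proof needs neither the first part nor the iterated tangent theorem. The idea is to pass the \emph{failure} of the conclusion to a tangent, instead of carrying a Euclidean iterated tangent back to $X$. Consider the points at which $X$ is $\eps$-far from every Euclidean space at all scales below $\eps$. They form a closed set. If it has positive measure, a tangent at a density point is $\eps$-far from Euclidean at \emph{every} point and \emph{every} scale. From then on there are no exceptional sets, and we may blow up wherever we like. Among the spaces with this property we take one with the largest Euclidean factor. Blowing up at the midpoint of any geodesic in the other factor enlarges the Euclidean factor, a contradiction.

The iterated tangent theorem concerns all tangents and all their base points at once. For this reason its proof in \cite{GMR} decomposes the space of pointed spaces into small pieces, shows that the corresponding exceptional sets are Suslin, and compares tangents taken at different points. These steps disappear here, because we only measure the distance from a fixed finite list of models. In particular, we never need to know whether a tangent of a tangent is a tangent of $X$. The outside results that we use are listed in Section \ref{sec:prel}, and all of them are used in \cite{GMR} too.

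Several ingredients are borrowed. That a set becomes dense in blow-ups at its density points is classical, and is one of the steps in \cite{Preiss,LD,GMR}. Blowing up a geodesic to a line and splitting it off comes from \cite{CC,GMR}. Maximizing the Euclidean factor in a class closed under blow-ups is in the spirit of Federer's dimension reduction \cite{Federer}. Our contribution is the reduction of Theorem \ref{thm:main} to the non-existence of the spaces in Definition \ref{def:non}.

\section{Preliminaries}\label{sec:prel}

\subsection{Pointed spaces and their rescalings}

A metric measure space $X=(X,\sfd,\mm)$ is a non-empty complete separable metric space with a Borel measure that is finite on bounded sets. As in \cite{GMR}, we assume that $\mm$ has full support. We identify spaces that differ by a measure preserving isometry, which must preserve base points if these are given. Products $\R^k\times X$ carry the distance $\sqrt{\sfd_E^2+\sfd^2}$ and the product measure, and $\R^0$ is a point of unit mass.

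For $x\in X$ and $r>0$ we define the pointed space
\[
X_{x,r}:=(X,r^{-1}\sfd,\mm^x_r,x),\qquad
\mm^x_r:=\Big(\int\big(1-r^{-1}\sfd(\cdot,x)\big)^+\,\d\mm\Big)^{-1}\mm .
\]
Pointed spaces of this form are called \emph{normalized}. Multiplying $\mm$ by a positive constant does not change $X_{x,r}$, and $(X_{a,r})_{x,s}=X_{x,rs}$. We write $E_n:=(\R^n,\sfd_E,\LL_n,0)$.

\subsection{Convergence and measured tangents}

\begin{definition}\label{def:conv}
We write $(X_i,\sfd_i,\mm_i,\bar x_i)\to(Y,\sfd_Y,\nn,\bar y)$, and speak of pointed measured Gromov-Hausdorff convergence, if all these spaces can be isometrically embedded in one separable metric space $(W,\sfd_W)$ so that:
\begin{itemize}
\item[(i)] $\bar x_i\to\bar y$;
\item[(ii)] given $R,\eta>0$, for large $i$ the ball $B^{X_i}_R(\bar x_i)$ lies in the $\eta$-neighbourhood of $Y$ and the ball $B^Y_R(\bar y)$ lies in the $\eta$-neighbourhood of $X_i$;
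\item[(iii)] $\int\varphi\,\d\mm_i\to\int\varphi\,\d\nn$ for all bounded continuous $\varphi:W\to\R$ with bounded support.
\end{itemize}
The set $\Tan(X,x)=\Tan(X,\sfd,\mm,x)$ consists of the limits of sequences $X_{x,r_i}$ with $r_i\downarrow0$.
\end{definition}

We record two immediate consequences of the definition. First, every $y\in Y$ is the limit in $W$ of points $x_i\in X_i$, and
\begin{equation}\label{eq:move}
x_i\to y\text{ in }W\qquad\Longrightarrow\qquad (X_i)_{x_i,s}\to Y_{y,s}\quad\text{for all }s>0 .
\end{equation}
To see this, use the same embeddings into $(W,s^{-1}\sfd_W)$. Condition (ii) is unaffected by a bounded displacement of the base points. The normalizing constants converge by (iii), since the functions $(1-s^{-1}\sfd_W(\cdot,x_i))^+$ converge uniformly and vanish outside a fixed bounded set. For a constant sequence of spaces, \eqref{eq:move} says that $x\mapsto X_{x,s}$ is continuous.

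Second, for any space $Z$ and any $z\in Z$,
\begin{equation}\label{eq:prod}
T\in\Tan(Z,z)\qquad\Longrightarrow\qquad \R^k\times T\in\Tan(\R^k\times Z,(0,z)),
\end{equation}
once the measure of $\R^k\times T$ is normalized. Indeed, if $Z_{z,r_i}\to T$ in $W$, then $\R^k\times Z_{z,r_i}\to\R^k\times T$ in $\R^k\times W$; for (iii), integrate first over $\R^k$. By \eqref{eq:move} we may normalize both sides, and a dilation of $\R^k$ identifies the normalization of $\R^k\times Z_{z,r_i}$ with $(\R^k\times Z)_{(0,z),r_i}$.

\subsection{Spaces with Ricci curvature bounded below}

Let $K\in\R$ and $N\in[1,\infty)$. We use the $\RCD^*(K,N)$ condition only through the following known facts.

An $\RCD^*(K,N)$-space $X$ is $\RCD^*(K',N)$ for every $K'\le K$, and $X_{x,r}$ is $\RCD^*(r^2K,N)$. The spaces $E_n$ with $0\le n\le N$ are $\RCD^*(0,N)$. Every $\RCD^*(K,N)$-space is proper and geodesic, and there is a constant $C=C(K,N)$ such that
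\begin{equation}\label{eq:doub}
\mm(B_{2r}(x))\le C\,\mm(B_r(x))\qquad\text{for all }x\in X,\ r\in(0,1];
\end{equation}
see \cite{BS}. Hence the Lebesgue density theorem holds \cite[Section 3.4]{HKST}: $\mm$-a.e.\ point $a$ of a Borel set $A$ is a \emph{density point}, meaning that $\mm(B_r(a)\setminus A)/\mm(B_r(a))\to0$ as $r\downarrow0$.

\begin{theorem}[Compactness and stability, \cite{GMS,EKS}]\label{thm:comp}
On the set $\MM_{K,N}$ of normalized pointed $\RCD^*(K,N)$-spaces, the convergence of Definition \ref{def:conv} is induced by a distance that makes $\MM_{K,N}$ compact. If $X_i\in\MM_{K_i,N}$ converge and $K_i\to K$, then the limit belongs to $\MM_{K,N}$.
\end{theorem}
In particular, an $\RCD^*(K,N)$-space has tangents at every point, and they are $\RCD^*(0,N)$.

\begin{theorem}[Splitting, \cite{Gigli}; see also \cite{GigliOv}]\label{thm:split}
An $\RCD^*(0,N)$-space that contains an isometric copy of $\R$ is isomorphic to a product $\R\times Z$. The factor $Z$ is a point if $N<2$, and is an $\RCD^*(0,N-1)$-space if $N\ge2$.
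\end{theorem}

\section{Proof of the main result}

Fix $K$ and $N$. Lowering $K$ if necessary, we assume that $K\le0$. Let $\mathcal D$ be a distance on $\MM_{K,N}$ as in Theorem \ref{thm:comp}, and consider the continuous function
\[
\delta:\MM_{K,N}\to[0,\infty),\qquad \delta(Y):=\min_{0\le n\le N}\mathcal D(Y,E_n).
\]
The number $\delta(X_{x,r})$ is defined for $r\le1$ if $X$ is $\RCD^*(K,N)$, and for all $r>0$ if $X$ is $\RCD^*(0,N)$.

\begin{definition}\label{def:non}
Let $\eps>0$. A space $Y$ is \emph{$\eps$-non-Euclidean} if it is $\RCD^*(0,N)$ and
\[
\delta(Y_{y,s})\ge\eps\qquad\text{for all }y\in Y\text{ and all }s>0 .
\]
\end{definition}

We first show how such spaces arise as blow-ups, and then that they do not exist. The theorem follows by putting the two statements together.

\subsection{Blow-ups at density points}

\begin{lemma}\label{lem:blow}
Let $X$ be an $\RCD^*(K,N)$-space, $A\subset X$ a Borel set, $\eps>0$ and $r_0\in(0,1]$. Suppose that $\delta(X_{x,r})\ge\eps$ for all $x\in A$ and $r\in(0,r_0)$. Then every tangent of $X$ at a density point $a$ of $A$ is $\eps$-non-Euclidean.
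\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$, $r\le1/3$ and $x\in B_r(a)$. Since $B_{\eta r}(x)\subset B_{2r}(a)\subset B_{3r}(x)$, by \eqref{eq:doub} the ball $B_{\eta r}(x)$ carries at least a fraction $c(\eta,C)>0$ of the measure of $B_{2r}(a)$. As $a$ is a density point, for small $r$ all these balls meet $A$. Thus
\begin{equation}\label{eq:dense}
\sup_{x\in B_r(a)}\sfd(x,A)=o(r)\qquad\text{as }r\downarrow0 .
\end{equation}

Now let $r_i\downarrow0$ and $X_{a,r_i}\to Y$ in an ambient space $W$. Fix $y\in Y$ and $s>0$, and choose points $x_i$ of $X_{a,r_i}$ converging to $y$ in $W$. Then $\sfd(x_i,a)=O(r_i)$, so \eqref{eq:dense} gives $a_i\in A$ with $\sfd(a_i,x_i)=o(r_i)$. As points of $X_{a,r_i}$, the $a_i$ also converge to $y$, and \eqref{eq:move} yields
\[
X_{a_i,sr_i}=(X_{a,r_i})_{a_i,s}\to Y_{y,s}.
\]
For large $i$ we have $sr_i<r_0$, hence $\delta(X_{a_i,sr_i})\ge\eps$. Therefore $\delta(Y_{y,s})\ge\eps$.
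\end{proof}

Taking $A$ to be the whole space, we see that
\begin{equation}\label{eq:her}
\text{every tangent of an $\eps$-non-Euclidean space, at any point, is $\eps$-non-Euclidean.}
\end{equation}

\subsection{Maximizing the Euclidean factor}

\begin{lemma}\label{lem:none}
For every $\eps>0$, there is no $\eps$-non-Euclidean space.
\end{lemma}

\begin{proof}
Call an integer $k\in[0,N]$ \emph{admissible} if there is an $\eps$-non-Euclidean space of the form $\R^k\times Z$, where either $Z$ is a point, or $N-k\ge1$ and $Z$ is $\RCD^*(0,N-k)$. If the lemma fails, then $0$ is admissible. Let $k$ be the largest admissible integer and $\R^k\times Z$ a corresponding space.

The factor $Z$ is not a point, because $\delta(E_k)=0$. So $N-k\ge1$, and $Z$ contains a unit speed minimizing geodesic $\gamma:[-\ell,\ell]\to Z$ with $\ell>0$. Put $z:=\gamma(0)$ and take a tangent $T=\lim_i Z_{z,r_i}$, which is $\RCD^*(0,N-k)$. The maps $t\mapsto\gamma(r_it)$ embed $[-\ell/r_i,\ell/r_i]$ isometrically in $Z_{z,r_i}$ and send $0$ to the base point. Since $T$ is proper, by the Arzel\`a-Ascoli argument a subsequence converges to an isometric embedding of $\R$ in $T$.

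By Theorem \ref{thm:split} we have $T=\R\times Z'$, where either $Z'$ is a point, or $N-k-1\ge1$ and $Z'$ is $\RCD^*(0,N-k-1)$. By \eqref{eq:prod} and \eqref{eq:her}, the space $\R^k\times T=\R^{k+1}\times Z'$ is $\eps$-non-Euclidean. Hence $k+1$ is admissible, contrary to the choice of $k$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each integer $j\ge1$ let
\[
A_j:=\big\{x\in X\ :\ \delta(X_{x,r})\ge 1/j\ \text{ for all }r\in(0,1/j)\big\}.
\]
This set is closed, since $x\mapsto\delta(X_{x,r})$ is continuous for each $r$. By Lemmas \ref{lem:blow} and \ref{lem:none} it has no density points, so $\mm(A_j)=0$.

Let $x\notin\bigcup_jA_j$. For every $j$ there are $r_j\in(0,1/j)$ and an integer $n_j\in[0,N]$ with $\mathcal D(X_{x,r_j},E_{n_j})<1/j$. Along a subsequence, $r_j$ decreases to $0$ and $n_j$ equals a constant $n$. Then $E_n\in\Tan(X,\sfd,\mm,x)$.
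\end{proof}

\begin{remark}
In Lemma \ref{lem:blow} the density assumption served only to obtain \eqref{eq:dense}. Hence \eqref{eq:dense} with $A=A_j$ fails at every $a\in A_j$, which is to say that $A_j$ is porous. The points without a Euclidean tangent are therefore covered by countably many closed porous sets. In particular, they form a meagre set as well as a null set.
\end{remark}

\end{document}
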